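\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,float}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Dh}{\mathcal D^{\mathrm{hol}}}
\newcommand{\Dg}{\mathcal D^{\mathrm{gen}}}
\newcommand{\ty}[1]{\mathrm{#1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{Counting Iwahori-spherical cuspidal representations of $\GSp(4)$\\ by an Euler characteristic}
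\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Roy, Schmidt and Yi determined how many cuspidal automorphic representations of $\PGSp(4,\A_\Q)$ are holomorphic of weight $k\ge3$, unramified away from a prime $p$, and of a given Iwahori-spherical type at $p$. Their proof rests on the dimension formulas for Siegel cusp forms on five congruence subgroups. We give a short proof that uses no dimension formula in degree~$2$. It treats all primes and all weights $k\geq3$, including vector-valued weights, by one computation that can be done by hand.
\end{abstract}

\tableofcontents

\section{Introduction}
Siegel cusp forms of degree $2$ whose level is a parahoric subgroup at a prime $p$ generate automorphic representations of $G=\GSp(4)$ with an Iwahori-fixed vector at $p$. The possible local components fall into the types I, IIa, IIb, \dots, VId of \cite[Table A.15]{RS}. The types Vb and Vc differ by a twist, and we call both Vb.

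\begin{definition}
For a prime $p$, a weight $k\ge3$ and a type $\Omega$, we write $s_k(p,\Omega)$ for the number of cuspidal automorphic representations $\pi$ of $\PGSp(4,\A_\Q)$ such that
\begin{enumerate}
\item $\pi_\infty$ belongs to the holomorphic discrete series and has minimal $K$-type $(k,k)$;
\item $\pi$ is unramified at all primes other than $p$;
\item $\pi_p$ has type $\Omega$ and contains a non-zero Iwahori-fixed vector.
\end{enumerate}
A superscript $\mathbf{(G)}$, $\mathbf{(Y)}$ or $\mathbf{(P)}$ restricts the count to Arthur packets of general, Yoshida or Saito--Kurokawa type.
\end{definition}

The main result of Roy, Schmidt and Yi \cite[Sects.~3.1, 3.2]{RSY} is the explicit evaluation of these numbers. The general type contributions of IIIa, VIa and VIb are determined there in the combination
\[
s_k(p,\ty{IIIa+VIa/b})=s_k^{\mathbf{(G)}}(p,\ty{IIIa})+s_k^{\mathbf{(G)}}(p,\ty{VIa})
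=s_k^{\mathbf{(G)}}(p,\ty{IIIa})+s_k^{\mathbf{(G)}}(p,\ty{VIb}).
\]
Theorems~\ref{lifts} and~\ref{main} below prove this result for every $p$ and every $k\ge3$. We do not consider the supplementary statements of \cite{RSY} on the weights $1$ and $2$.

The proof in \cite{RSY} solves a linear system whose data are the dimensions of the spaces of cusp forms for $\Sp(4,\Z)$ and for the paramodular, Siegel, Klingen and Borel subgroups of level $p$. The types IVa and Va had been counted earlier by Wakatsuki \cite{Wak}. Most of the work lies in the five dimension formulas. They come from long calculations with the Selberg trace formula or the Riemann--Roch theorem, and small weights and primes need further arguments; see \cite{Has,HI,Ib85,Ib07,Wak} and the list in \cite[Table~2]{RSY}.

We replace all five formulas by a calculation on the moduli space $\mathcal A_2$ of principally polarized abelian surfaces. In Sect.~\ref{local} we attach to each generic type a virtual character $\rho_\Omega$ of $G(\F_p)$ that detects it. This removes the need for the paramodular group, and it explains why the types can be separated. In Sect.~\ref{spectral} we relate $s_k(p,\Omega)$ to an Euler characteristic of $\mathcal A_2$ twisted by $\rho_\Omega$. We evaluate it in Sect.~\ref{counting}, by counting the points and planes in $\F_p^4$ fixed by automorphisms of abelian surfaces. The outcome is
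\[
s_k(p,\Omega)=-\frac14\sum_c m_c\,\chi(c)\,\rho_\Omega(c)+(\text{terms from elliptic cusp forms}).
\]
The sum has twelve terms. The rational numbers $m_c$ are absolute constants, $\chi(c)$ depends only on the weight, and $\rho_\Omega(c)$ depends only on $p$ and $\Omega$. In Sect.~\ref{plancherel} we deduce the limit formula for several primes, without the Plancherel density theorem.

Like \cite{RSY}, we quote Arthur's classification with its explicit local packets, the local tables of \cite{RS}, and the dimensions of spaces of elliptic cusp forms. In addition we quote the general description of $L^2$-cohomology, spectrally and along the boundary. These results are stated where they are used.

The use of Euler characteristics to count cusp forms is not new. In level one it appears in work of Faber and van der Geer \cite{FG}, Petersen \cite{Pet} and Ta\"ibi \cite{Tai}, and the stratification by automorphism groups is used by Getzler \cite{Get}. The closest work is that of Bergstr\"om and Cl\'ery \cite{BC}. Building on \cite{BFG,Ros}, they decompose the cusp forms of principal level $2$ under $\Sp(4,\F_2)$ by this method. R\"osner \cite{Ros} computed the parahoric restrictions for $\GSp(4)$, of which Lemma~\ref{restriction} is an easy case, and applied them to the lifts in the cohomology. Our contribution is the choice of the $\rho_\Omega$ and their evaluation for all $p$.

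\section*{Notation}
We put $\Gamma=\Sp(4,\Z)$ and regard $\mathcal A_2=\Gamma\backslash\mathbb H_2$ as an orbifold. The symbol $e_c$ stands for the Euler characteristic with compact support. We write $[t_0,\dots,t_{n-1}]_k$ for the $t_i$ with $i\equiv k \bmod n$, and we abbreviate two Kronecker symbols by $u=\big(\frac{-4}p\big)$ and $v=\big(\frac{-3}p\big)$.

\textbf{Weights.} Fix $k\ge3$ and an even $j\ge0$; the scalar case is $j=0$. Put
\[
(l_1,l_2)=(k+j-1,k-2),\quad w=2k+j-2,\quad w'=j+2,\quad
(\kappa,\eta)=\begin{cases}(k+j,0)&k\text{ even},\\(k-1,1)&k\text{ odd}.\end{cases}
\]
Let $\xi$ be the irreducible representation of $\Sp(4,\C)/\{\pm1\}$ of highest weight $(l_1-2,l_2-1)$. Its dimension is $l_1l_2(l_1^2-l_2^2)/6$. Its character at an element with eigenvalues $e^{\pm i\phi},e^{\pm i\psi}$ is
\begin{equation}\label{weyl}
\chi=\frac{\sin l_1\phi\,\sin l_2\psi-\sin l_2\phi\,\sin l_1\psi}{2\sin\phi\,\sin\psi\,(\cos\phi-\cos\psi)},
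\end{equation}
extended by continuity. The group $\PGSp(4,\R)$ has two discrete series representations with the infinitesimal character of $\xi$: a generic one $\Dg$, and a holomorphic one $\Dh$ of minimal $K$-type $(k+j,k)$.

\textbf{Elliptic cusp forms.} For even $m\ge2$ let $d_m=\dim S_m(\SL(2,\Z))$. Let $d_m^\pm$ be the number of newforms of weight $m$ on $\Gamma_0(p)$ with \emph{Atkin--Lehner} eigenvalue $\pm1$. Then (see \cite{Mar})
\begin{equation}\label{elliptic}
\begin{aligned}
D_m&:=d_m-\delta_{m,2}=\frac{m-1}{12}+\frac{(-1)^{m/2}}4+\frac{[1,0,-1]_m}3-\frac12,\\
N_m&:=d_m^++d_m^-+\delta_{m,2}=(p-1)\frac{m-1}{12}+(u-1)\frac{(-1)^{m/2}}4+(v-1)\frac{[1,0,-1]_m}3,\\
&d_m^+-d_m^-=(-1)^{m/2}H_m+\delta_{m,2}.
\end{aligned}
\end{equation}
For $p\ge5$, with $h$ the class number of $\Q(\sqrt{-p})$, the number $H_m$ is $h/2$, $h$ or $2h$ according as $p\equiv1\bmod4$, $p\equiv7\bmod8$ or $p\equiv3\bmod 8$. It is $[1,1,0,0]_{m/2}$ for $p=2$ and $[1,1,0]_{m/2}$ for $p=3$.

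\section{Finite characters and Arthur packets}
In this section we construct the virtual characters $\rho_\Omega$ and determine what they count in the discrete spectrum.

\subsection{Five virtual characters of \texorpdfstring{$G(\F_p)$}{G(Fp)}}\label{local}
A \emph{point} is a one-dimensional subspace of $\F_p^4$. Let $\cP$, $\cL$ and $\cF$ be the permutation characters of $G(\F_p)$ on points, on Lagrangian planes, and on incident pairs of these. They decompose in the same way as the permutation characters of the Weyl group on the vertices, edges and flags of a square \cite{CIK}:
\begin{equation}\label{perm}
\cP=1+\theta+\alpha,\qquad \cL=1+\theta+\beta,\qquad \cF=1+2\theta+\alpha+\beta+\St.
\end{equation}
The five constituents are irreducible, distinct, real-valued and trivial on the center. We inflate them to $K=G(\Z_p)$. For an admissible representation $\pi$ of $G(\Q_p)$, put
\[
r(\pi)=\sum_{\tau\in\{1,\theta,\alpha,\beta,\St\}}\dim\mathrm{Hom}_K(\tau,\pi)\cdot\tau .
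\]
This is additive in exact sequences, and it vanishes if $\pi$ has no Iwahori-fixed vector. The two columns below are dual bases for the inner product of characters:
\begin{equation}\label{dual}
\begin{aligned}
r_{\ty I}&=\cF,&\rho_{\ty I}&=1,\\
r_{\ty{II}}&=\cF-\cL=\theta+\alpha+\St,&\rho_{\ty{II}}&=\theta-\beta-1,\\
r_{\ty{III}}&=\cF-\cP=\theta+\beta+\St,\qquad&\rho_{\ty{III}}&=\beta-1,\\
r_{\ty{IV}}&=\St,&\rho_{\ty{IV}}&=\St-\alpha-\beta+1,\\
r_{\ty V}&=\alpha+\St,&\rho_{\ty V}&=\alpha+\beta-\theta.
\end{aligned}
\end{equation}

\begin{lemma}\label{restriction}
On Iwahori-spherical representations of types $\ty{I,IIa,IIIa,IVa,Va}$, the map $r$ takes the values $r_{\ty I},\dots,r_{\ty V}$, respectively. Moreover,
\begin{gather*}
r(\ty{VIa})+r(\ty{VIb})=r_{\ty{III}},\qquad r(\ty{VIc})-r(\ty{VIb})=r_{\ty{II}}-r_{\ty{III}},\\
r(\ty{IIb})=r_{\ty I}-r_{\ty{II}},\qquad r(\ty{Vb})=r_{\ty{II}}-r_{\ty V},\qquad
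r(\mathbf 1)=r_{\ty I}-r_{\ty{II}}-r_{\ty{III}}+r_{\ty{IV}}.
\end{gather*}
\end{lemma}
\begin{proof}
By the Iwasawa decomposition, a representation induced from an unramified character of the Borel, Siegel or Klingen parabolic has $r=\cF$, $\cL$ or $\cP$. Subtracting, we get $r(\sigma_1\St_{\GL(2)}\rtimes\sigma_2)=r_{\ty{II}}$ and $r(\sigma_1\rtimes\sigma_2\St_{\GSp(2)})=r_{\ty{III}}$ for all unramified $\sigma_1,\sigma_2$. This settles I, IIa, IIb and IIIa.

The inner products of $r(\pi)$ with $1,\cP,\cL,\cF$ are the dimensions of the fixed spaces of $K$ and of its Klingen, Siegel and Iwahori subgroups. They are $0,0,0,1$ for IVa and $0,1,0,2$ for Va \cite[Table A.15]{RS}. By \eqref{perm}, this forces $r=\St$ and $r=\alpha+\St$.

Finally, $\ty{Va}+\ty{Vb}$ and $\ty{VIa}+\ty{VIc}$ are the composition factors of members of the family $\sigma_1\St_{\GL(2)}\rtimes\sigma_2$, and $\ty{VIa}+\ty{VIb}$ are those of a member of $\sigma_1\rtimes\sigma_2\St_{\GSp(2)}$ \cite[(2.10), (2.11)]{RS}. The formula for $r(\mathbf 1)=1$ is read off from \eqref{dual}.
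\end{proof}

Fixed point counts give $\cP$, $\cL$ and $\St=\cF-\cP-\cL+1$. We need one more function, $g=\theta-\alpha$. In terms of these,
\begin{equation}\label{rho}
\begin{aligned}
\rho_{\ty{II}}&=\cP-\cL+g-1,\qquad&\rho_{\ty{III}}&=\cL-\tfrac12(\cP+g+3),\\
\rho_{\ty{IV}}&=\St-\cL+g+2,&\rho_{\ty V}&=\cL-\tfrac12(\cP+3g+1).
\end{aligned}
\end{equation}
The next lemma uses Benson's argument for generalized quadrangles \cite{Ben}.

\begin{lemma}\label{quadric}
For $\gamma\in\Sp(4,\F_p)$, the quadratic form $q_\gamma(x)=\langle x,\gamma x\rangle$ vanishes at exactly $1+p+p^2+p\,g(\gamma)$ points. Hence, for odd $p$, we have $g(\gamma)=0$ if $q_\gamma$ has odd rank, and $g(\gamma)=\pm p^{2-n}$ if it has rank $2n$. The sign is $+$ precisely when the non-degenerate part of $q_\gamma$ is split.
\end{lemma}
\begin{proof}
On functions on the set of points, let $Tf(x)=\sum_{y\perp x}f(y)$. The number in question is the trace of $\gamma T$. On constants $T=1+p+p^2$. Since $x^\perp\cap y^\perp$ has $1+p+p^2\delta_{x,y}$ points, $T^2=p^2$ on $\theta$ and on $\alpha$. Also $T+p={}^t\iota\,\iota$, where $\iota$ is the incidence map from points to Lagrangians. Now $\iota$ kills $\alpha$ by \eqref{perm}, and it does not kill $\theta$, because its rank exceeds $1$. So $T=-p$ on $\alpha$ and $T=p$ on $\theta$. The remaining assertions are the usual point count on a quadric.
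\end{proof}

\subsection{The \texorpdfstring{$L^2$}{L2}-Euler characteristic and Arthur packets}\label{spectral}
By \cite[Theorem 1.5.2]{Art}, the discrete spectrum of $\PGSp(4,\A_\Q)$ is multiplicity free and is divided into packets, which have six types $\mathbf{(G)}$, $\mathbf{(Y)}$, $\mathbf{(P)}$, $\mathbf{(Q)}$, $\mathbf{(B)}$, $\mathbf{(F)}$. For the first two, the local packets are $L$-packets with a generic member \cite[Sect.~1]{Sch18}. For the next three they are listed in \cite[Tables 1--3]{Sch20}. Type $\mathbf{(F)}$ consists of characters.

We need the packets having a member that is Iwahori-spherical at every prime and has the infinitesimal character of $\xi$. The descriptions just cited show that the parameter of such a packet is trivial on every inertia group. Since $\Q$ has no unramified quadratic extension, every quadratic character entering the parameter is trivial. As in \cite[Proposition 2.1]{RSY}, this excludes $\mathbf{(Q)}$ and $\mathbf{(B)}$, which require a non-trivial one.

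At infinity, a character $z^a\bar z^b$ in a cuspidal constituent of the parameter has $a,b\in\{\pm\frac{w-1}2,\pm\frac{w'-1}2\}$. The Jacquet--Shalika bound $|a+b|<1$ forces $b=-a$. The classification therefore reduces to the following list, in which $\ty{Va}^*$ is supercuspidal. For a member $\pi$ of a packet, let $n(\pi)$ be the number of places at which its component is the \emph{second} element of the local packet.

\begin{itemize}
\item[$\mathbf{(G)}$] The packet at $\infty$ is $\{\Dg,\Dh\}$. At a prime it is one of $\{\ty I\}$, $\{\ty{IIa}\}$, $\{\ty{IIIa}\}$, $\{\ty{VIa},\ty{VIb}\}$, $\{\ty{IVa}\}$, $\{\ty{Va},\ty{Va}^*\}$. Every member occurs in the discrete spectrum.
\item[$\mathbf{(Y)}$] The parameter is a pair of newforms of square-free level, trivial character, and weights $w$ and $w'$. The packet at $\infty$ is $\{\Dg,\Dh\}$. At a prime dividing neither level it is $\{\ty I\}$, and at a prime dividing just one it is $\{\ty{IIa}\}$. At a prime dividing both it is $\{\ty{VIa},\ty{VIb}\}$ if the Atkin--Lehner signs agree, and $\{\ty{Va},\ty{Va}^*\}$ otherwise. A member occurs if and only if $n(\pi)$ is even.
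\item[$\mathbf{(P)}$] Here $j=0$, and the parameter is a single such newform $f$ of weight $w$. The packet at $\infty$ is $\{\mathcal J,\Dh\}$, with $\mathcal J$ non-tempered. At a prime not dividing the level it is $\{\ty{IIb}\}$. At a prime dividing the level it is $\{\ty{Vb},\ty{Va}^*\}$ for the sign $+$, and $\{\ty{VIc},\ty{VIb}\}$ for the sign $-$. A member occurs if and only if $(-1)^{n(\pi)}$ equals the root number $\varepsilon(f)$, which is $(-1)^{k-1}$ times the product of the Atkin--Lehner signs.
\item[$\mathbf{(F)}$] Here $(k,j)=(3,0)$, and $\pi=\mathbf 1$.
\end{itemize}
A discrete representation with $\pi_\infty=\Dh$ is cuspidal \cite{Wal}.

For $\Omega\in\{\ty I,\dots,\ty V\}$, let $n_\Omega$ be the number of representations of type $\mathbf{(G)}$, unramified outside $p$, with $\pi_\infty=\Dh$ and with $\pi_p$ Iwahori-spherical of type I, IIa, (IIIa or VIa), IVa, Va, respectively.

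Put $\mathrm{ep}(\pi_\infty)=\sum_i(-1)^i\dim H^i(\mathfrak{sp}_4,\mathrm U(2);\pi_\infty\otimes\xi)$. This vanishes unless $\pi_\infty$ has the infinitesimal character of $\xi$. By \cite{VZ} (see also \cite[Sect.~4]{Pet}), each discrete series representation has cohomology of dimension $2$, in degree $3$. The cohomology of $\mathcal J$ is one-dimensional in degrees $2,4$, and that of $\mathbf 1$ is one-dimensional in degrees $0,2,4,6$. Thus
\[
\mathrm{ep}(\Dh)=\mathrm{ep}(\Dg)=-2,\qquad \mathrm{ep}(\mathcal J)=2,\qquad \mathrm{ep}(\mathbf 1)=4.
\]
Let $e_{(2)}(\rho)$ be the Euler characteristic of the $L^2$-cohomology of $\mathcal A_2$ with coefficients in $\xi\otimes\rho$, extended linearly to virtual $\rho$. By Borel and Casselman \cite{BoCa}, only the discrete spectrum contributes, so that
\begin{equation}\label{BoCa}
e_{(2)}(\rho_\Omega)=\sum_\pi \mathrm{ep}(\pi_\infty)\,\langle\rho_\Omega,r(\pi_p)\rangle .
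\end{equation}
Here $\pi$ runs over the discrete representations that are unramified outside $p$.

\begin{table}[H]
\caption{Contributions of the lifts, the trivial representation and the boundary.}\label{small}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccccc}
\toprule
\Omega&Y_\Omega&P_\Omega&F_\Omega&\partial_\Omega\\
\midrule
\ty I&d_wd_{w'}&d_w&1&D_w-D_{w'}+2(-1)^kD_\kappa-\eta\\
\ty{II}&d_w(d^+_{w'}+d^-_{w'})+(d^+_w+d^-_w)d_{w'}&d_w^+-d_w^--d_w&-1&N_w-N_{w'}\\
\ty{III}&d^+_wd^+_{w'}+d^-_wd^-_{w'}&d_w^-&-1&2(-1)^kN_\kappa\\
\ty{IV}&0&0&1&0\\
\ty V&d^+_wd^-_{w'}+d^-_wd^+_{w'}&-d_w^+&0&0\\
\bottomrule
\end{array}
\]
\end{table}

\begin{proposition}\label{specprop}
With the entries of Table~\ref{small},
\[
e_{(2)}(\rho_\Omega)=-4n_\Omega-2Y_\Omega-2(-1)^k\delta_{j,0}P_\Omega+4\delta_{j,0}\delta_{k,3}F_\Omega .
\]
\end{proposition}
\begin{proof}
By \eqref{BoCa}, we want the coefficient of $r_\Omega$ in $\sum_\pi\mathrm{ep}(\pi_\infty)r(\pi_p)$. By Lemma~\ref{restriction}, the sum of $r$ over a local packet of type $\mathbf{(G)}$ or $\mathbf{(Y)}$ is the corresponding basis element $r_\Omega$. In type $\mathbf{(G)}$ each $\pi_p$ occurs with both discrete series representations, and in type $\mathbf{(Y)}$ with exactly one. This gives the first two terms.

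A parameter $f$ of type $\mathbf{(P)}$ contributes $2\varepsilon(f)\big(r(\text{first member})-r(\text{second member})\big)$, where a missing member counts as $0$. By Lemma~\ref{restriction}, the sum over $f$ is
\[
2(-1)^{k-1}\big(d_w(r_{\ty I}-r_{\ty{II}})+d_w^+(r_{\ty{II}}-r_{\ty V})-d_w^-(r_{\ty{II}}-r_{\ty{III}})\big).
\]
The trivial representation contributes $4r(\mathbf 1)$.
\end{proof}

\section{Counting the representations}\label{counting}
We count the lifts in Sect.~\ref{liftsec}. In Sects.~\ref{bdsec}--\ref{valsec} we compute $e_{(2)}(\rho_\Omega)$ geometrically, and in Sect.~\ref{mainsec} we solve for the remaining numbers.

\subsection{The representation types IIb, Vb, VIb, VIc}\label{liftsec}
\begin{theorem}\label{lifts}
Let $p$ be any prime, $k\ge3$ and $w=2k-2$. Then
\begin{gather*}
s_k(p,\ty{IIb})=[d_w,0]_k,\qquad s_k(p,\ty{Vb})=[d_w^+,0]_k,\qquad s_k(p,\ty{VIc})=[0,d_w^-]_k,\\
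s_k^{\mathbf{(P)}}(p,\ty{VIb})=[d_w^-,0]_k,\qquad s_k^{\mathbf{(Y)}}(p,\ty{VIb})=d_w^+d_2^++d_w^-d_2^- .
\end{gather*}
Every other representation counted by some $s_k(p,\Omega)$ is of type $\mathbf{(G)}$. In particular, the types $\ty{IIIb}$, $\ty{IVb}$, $\ty{IVc}$, $\ty{IVd}$, $\ty{Vd}$ and $\ty{VId}$ do not occur.
\end{theorem}
\begin{proof}
In the list of Sect.~\ref{spectral}, $\Dh$ is always the second member at infinity. So in type $\mathbf{(Y)}$ the component $\pi_p$ is a second member, and only VIb is Iwahori-spherical. In type $\mathbf{(P)}$ it is the first member if $\varepsilon(f)=-1$, and the second if $\varepsilon(f)=1$.
\end{proof}

\subsection{The boundary}\label{bdsec}
We use the following theorem of Goresky, Harder and MacPherson \cite{GHM} and Nair \cite{Nair}, for the middle weight profile. Let $\Gamma'\subset\Gamma$ be a neat principal congruence subgroup. The $L^2$-cohomology of $\Gamma'\backslash\mathbb H_2$ with coefficients in $\xi$ is, equivariantly for $\Gamma/\Gamma'$, the hypercohomology of a complex of sheaves on the reductive Borel--Serre compactification. On the interior this complex is $\xi$. The stratum belonging to a proper parabolic subgroup $MU$ of $\Sp(4)$ is a locally symmetric space for $M$. On it, the cohomology sheaves are the local systems given by a truncation of $H^*(\mathrm{Lie}\,U,\xi)$.

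By Kostant's theorem, $H^*(\mathrm{Lie}\,U,\xi)$ has one irreducible constituent, of highest weight $(x-2,y-1)$, for each $M$-dominant Weyl translate $(x,y)$ of $(l_1,l_2)$. Its degree is the length of the Weyl element. The truncation keeps the following constituents.
\[
\begin{array}{lcccc}
\toprule
&M(\Z)&\text{condition}&\text{degree }0&\text{degree }1\\
\midrule
\text{Siegel}&\GL(2,\Z)&x+y>0&(l_1,l_2)&(l_1,-l_2)\\
\text{Klingen}&\{\pm1\}\times\SL(2,\Z)&x>0&(l_1,l_2)&(l_2,l_1)\\
\text{Borel}&\{\pm1\}^2&\text{both}&(l_1,l_2)&(l_1,-l_2),\ (l_2,l_1)\\
\bottomrule
\end{array}
\]

\begin{proposition}\label{bdprop}
We have $e_{(2)}(\rho_\Omega)=e_c(\mathcal A_2,\xi\otimes\rho_\Omega)+\partial_\Omega$, with $\partial_\Omega$ as in Table~\ref{small}.
\end{proposition}
\begin{proof}
Take the level of $\Gamma'$ divisible by $p$, tensor with $\rho_\Omega$, and pass to $\Gamma/\Gamma'$-invariants. Euler characteristics with compact support add over the strata, and $\Gamma$ is transitive on the rational parabolic subgroups of each kind. So each constituent $W$ above contributes, with the sign of its degree, the number $e_c(M(\Z),W\otimes\tau)$. Here $\tau=\rho_\Omega^{U(\F_p)}$, and $e_c$ is taken on the quotient of the upper half plane, or of a point, by $M(\Z)$.

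For the two maximal parabolics, $\tau=a\cdot1+b\,(\St_2-1)$, where $\St_2$ is the Steinberg character of $M(\F_p)$. Frobenius reciprocity gives $a=\langle\rho_\Omega,\cF\rangle=\delta_{\Omega,\ty I}$. It also gives $b=\langle\rho_\Omega,\cF-\cL\rangle=\delta_{\Omega,\ty{II}}$ in the Siegel case, and $b=\langle\rho_\Omega,\cF-\cP\rangle=\delta_{\Omega,\ty{III}}$ in the Klingen case. For the Borel subgroup, $\tau=a\cdot1$.

For even $m\geq2$, the Eichler--Shimura isomorphism in levels $1$ and $p$ yields
\begin{align*}
e_c\big(\SL(2,\Z),\mathrm{Sym}^{m-2}\otimes\tau\big)&=-2(aD_m+bN_m)-a,\\
e_c\big(\GL(2,\Z),\mathrm{Sym}^{m-2}\otimes{\det}^n\otimes\tau\big)&=-(aD_m+bN_m)-[a,0]_n .
\end{align*}
For the second line, note that an element of determinant $-1$ exchanges holomorphic and antiholomorphic classes and acts by $(-1)^n$ on the class of each cusp. When $m=2$, it acts by opposite signs on $H^0$ and $H^2$ of the compact curve.

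The two Siegel constituents have $m=w'$ and $m=w$, with exponents $n$ of equal parity. Together they give $a(D_w-D_{w'})+b(N_w-N_{w'})$. Of the Klingen constituents, only the one with $x$ even survives the action of $\{\pm1\}$. It has $m=y+1=\kappa$ and gives $(-1)^k(2aD_\kappa+2bN_\kappa+a)$. The first two Borel constituents cancel, and the third gives $-[a,0]_k$. The total is $\partial_\Omega$.
\end{proof}

\subsection{Automorphisms of abelian surfaces}\label{masssec}
Stratify the coarse space of $\mathcal A_2$ so that the stabilizer $\Gamma_X$ is constant, up to conjugacy, along each stratum $X$. Define the \emph{mass} of a conjugacy class $C$ of $\Gamma$ by
\[
\mu(C)=\sum_X e_c(X)\,\frac{\#(C\cap\Gamma_X)}{\#\Gamma_X}.
\]
It is the orbifold Euler characteristic of the space of principally polarized abelian surfaces equipped with an automorphism in $C$. A representation $W$ of $\Gamma$ defines on $X$ a local system of rank $\dim W^{\Gamma_X}$. Therefore
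\begin{equation}\label{euler}
e_c(\mathcal A_2,W)=\sum_C\mu(C)\,\mathrm{tr}(C\,|\,W).
\end{equation}

We sort the elements $\gamma$ of finite order into \emph{families} $c$ by their characteristic polynomial, putting $\gamma$ and $-\gamma$ in the same family. The family $(m,n)$ contains the direct sums of elements of orders $m$ and $n$ in $\SL(2,\Z)$. The family $(n)$ belongs to the cyclotomic polynomial $\Phi_n$. Let $m_c$ be the total mass of $c$.

A principally polarized abelian surface is either the Jacobian of a curve of genus $2$, with the same automorphism group as the curve, or a product of two elliptic curves. Its automorphisms permute six \emph{letters}. These are the Weierstrass points in the first case, and the points of order $2$ on the two factors in the second.

\begin{lemma}\label{masslemma}
The masses are those of Table~\ref{masses}. The cycle type on the six letters is shown next to each contribution.
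\end{lemma}

\begin{table}[H]
\caption{Masses of the twelve families.}\label{masses}
\[
\begin{array}{c@{\qquad}rl@{\qquad}rl@{\qquad}rl@{\qquad}r}
\toprule
c&\multicolumn{2}{l}{\text{diagonal}}&\multicolumn{2}{l}{\text{exchanging}}&\multicolumn{2}{l}{\text{Jacobian}}&m_c\\
\midrule
(1,1)&1/144&(1^6)&&&-1/120&(1^6)&-1/720\\
(1,2)&1/144&(1^6)&-1/24&(2^3)&1/12&(2^3)&7/144\\
(1,3)&-1/18&(3\,1^3)&&&&&-1/18\\
(1,4)&-1/12&(2\,1^4)&&&&&-1/12\\
(1,6)&-1/18&(3\,1^3)&&&&&-1/18\\
(3,4)&1/3&(3\,2\,1)&&&&&1/3\\
(3,6)&1/9&(3^2)&1/6&(6)&1/6&(6)&4/9\\
(3,3)&1/9&(3^2)&&&-1/6&(3^2)&-1/18\\
(4,4)&1/8&(2^21^2)&-1/24&(2^3)&-1/8&(2^21^2)&-1/24\\
(8)&&&1/4&(4\,2)&1/4&(4\,1^2)&1/2\\
(12)&&&1/6&(6)&&&1/6\\
(5)&&&&&4/5&(5\,1)&4/5\\
\bottomrule
\end{array}
\]
\end{table}

\begin{proof}
The moduli space of elliptic curves has strata with $e_c=-1,1,1$ and cyclic automorphism groups of orders $2,4,6$. So in genus one the elements of orders $1,2,3,4,6$ have total masses $-\frac1{12},-\frac1{12},\frac13,\frac12,\frac13$, and inverse elements have equal mass.

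The factors of a product are unordered. Hence a diagonal automorphism $\gamma_1\oplus\gamma_2$ contributes half the product of the masses of $\gamma_1$ and $\gamma_2$. An exchanging automorphism $(x_1,x_2)\mapsto(\gamma_1x_2,\gamma_2x_1)$ of $E\times E$ is determined up to conjugacy by $\gamma_0=\gamma_1\gamma_2$. If $E$ has $n$ automorphisms, each $\gamma_0$ arises from $n$ of the $2n^2$ automorphisms of $E\times E$, so it contributes half its own mass. The characteristic polynomial is $\det(t^2-\gamma_0)$. This gives the first two columns.

For Jacobians, the pairs $\pm\gamma$ correspond to the automorphisms $\sigma$ of $\mathbb P^1$ that preserve the six branch points. If $\sigma=1$, order the points and move the first three to $0,1,\infty$. This gives the mass $(-1)(-2)(-3)/6!$.

If $\sigma$ has order $n\ge2$, choose one of the two orderings of its fixed points and move them to $0,\infty$. Then $\sigma(z)=\zeta z$ for one of the $\varphi(n)$ primitive $n$th roots of unity. The branch set consists of $s$ free orbits and $6-ns\le2$ fixed points. The orbits are given by $s$ distinct values of $z^n$ in $\C^\times$. Order these and scale the first to $1$, which leaves a group of $n$ scalings. The mass is thus
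\[
\frac{\varphi(n)}2\binom2{6-ns}\frac{(-1)^{s-1}(s-1)!}{n\cdot s!}.
\]
The curve is $y^2=z^ef(z^n)$ with $e\in\{0,1\}$. The eigenvalues of $\gamma$ on $dz/y$ and $z\,dz/y$ are $\pm(\zeta^{1-e/2},\zeta^{2-e/2})$. So the six possibilities $(n,s)=(2,3),(2,2),(3,2),(4,1),(5,1),(6,1)$ give the families $(1,2),(4,4),(3,3),(8),(5),(3,6)$, with the stated masses.
\end{proof}

\subsection{The values of \texorpdfstring{$\rho_\Omega$}{the virtual characters}}\label{valsec}
Let $\rho_\Omega(c)=m_c^{-1}\sum_{C\subset c}\mu(C)\rho_\Omega(C)$ be the mean of $\rho_\Omega$ over a family. Of course $\rho_{\ty I}(c)=1$. Define the vectors
\begin{align*}
\mathsf A(x,y)&=\Big(0,\ \tfrac12(1+x)(1+y)-2,\ (1-x)(1-y),\ -\tfrac12(1-x)(1-y)\Big),\\
\mathsf B(x,y)&=\Big(xy-1,\ -\tfrac12(1-x)(1-y),\ (1-x)(1-y),\ -\tfrac12(1-x)(1-y)\Big).
\end{align*}

\begin{lemma}\label{vallemma}
For every prime $p$, the means $\rho_\Omega(c)$ are those of Table~\ref{values}.
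\end{lemma}

\begin{table}[H]
\caption{The vector $(\rho_{\ty{II}}(c),\rho_{\ty{III}}(c),\rho_{\ty{IV}}(c),\rho_{\ty V}(c))$.}\label{values}
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c@{\qquad}l@{\qquad}l}
\toprule
c&\text{value}&\text{exception}\\
\midrule
(1,1)&\multicolumn{2}{@{}l}{\big(p^2-1,\ \frac12(p-1)(p^2+p+2),\ (p-1)(p^3-1),\ \frac12p(p-1)^2\big)}\\
(1,2)&\mathsf A(p,p)&p=2:\ \frac17(-3,16,1,-5)\\
(1,3)&\mathsf A(p,v)&p=3:\ (8,-4,-2,-3)\\
(1,4)&\mathsf A(p,u)&p=2:\ (3,-2,-1,-1)\\
(1,6)&\mathsf A(p,v)&\\
(3,4)&\mathsf A(u,v)&\\
(3,6)&\mathsf A(v,v)&p=2:\ \frac12(-3,-1,2,-1)\\
(3,3)&\mathsf B(p,v)&p=3:\ (-1,5,-2,-3)\\
(4,4)&\mathsf B(p,u)&p=2:\ (-1,2,-1,-1)\\
(8)&\mathsf B\big(u,(\frac{-2}p)\big)&p=2:\ (-1,-1,1,0)\\
(12)&\mathsf B(u,v)&\\
(5)&(0,0,0,0)\ \text{ if }p\equiv1\bmod5&p=5:\ (-1,-1,1,0)\\
&(0,-2,4,-2)\ \text{ if }p\equiv4\bmod5&\\
&(-2,-1,2,1)\ \text{ if }p\equiv2,3\bmod5&\\
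\bottomrule
\end{array}
\]
\end{table}

\begin{proof}
By \eqref{rho}, it suffices to find the mean of $\mathbf z=(\cP,\cL,\St,g)$. At the identity, $\cP=\cL=(1+p)(1+p^2)$, $\St=p^4$ and $g=p^2$. In Steps 1--3 we assume that $p$ is odd, and we compute $g$ from Lemma~\ref{quadric}.

\emph{Step 1: two coprime factors.} Let $c$ be one of $(1,2)$, $(1,4)$, $(1,6)$, $(3,4)$, $(3,6)$, or let $c=(1,3)$ and $p\ne3$. The two quadratic factors of the characteristic polynomial are coprime modulo $p$. So $\Z_p^4$ is an orthogonal sum of two $\gamma$-stable planes. On each, $\gamma$ is $\pm1$ or makes the plane free of rank one over $\Z_p\otimes\Z[i]$ or $\Z_p\otimes\Z[\omega]$, where $\omega=e^{2\pi i/3}$. Accordingly, the two planes have $1+x$ and $1+y$ fixed points modulo $p$, where $x$ and $y$ are $p$, $u$ or $v$.

A fixed point lies in one of the planes, and a fixed Lagrangian is spanned by one fixed point from each. In particular $\cF=2\cL$. On a plane, $q_\gamma$ vanishes exactly at the fixed points. So it is zero, split, of rank one or anisotropic according as $x=p,1,0,-1$. It follows that
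\[
\mathbf z=\big(2+x+y,\ (1+x)(1+y),\ xy,\ xy\big),
\]
which gives $\mathsf A(x,y)$. The one exception is that $g=\pm p$ when $x=y=0$. This happens only for $c=(3,6)$ and $p=3$, and Step~3 shows that $g$ then has mean $0$.

\emph{Step 2: the other semisimple reductions.} Let $c$ be $(3,3)$, $(4,4)$, $(8)$, $(12)$ or $(5)$, with $p$ prime to the order of $\gamma$. The determinant of the polar form of $q_\gamma$ is $\det(\gamma-\gamma^{-1})=9,16,4,1,5$, respectively. So $g=1$ in the first four cases, and $g=\big(\frac5p\big)$ in the last.

For $(3,3)$ and $(4,4)$, suppose first that the eigenvalues lie in $\F_p$. The eigenspaces are then two dual Lagrangians, and $\cP=2(p+1)$, $\cL=p+3$. Otherwise $\F_p^4$ is a hermitian plane over $\F_{p^2}$, whose isotropic lines are the fixed Lagrangians, and $\cP=0$, $\cL=p+1$.

For $(8)$, $(12)$ and $(5)$ the eigenvalues are distinct. Fixed points correspond to eigenvalues fixed by $\zeta\mapsto\zeta^p$. Fixed Lagrangians correspond to stable pairs $\{\zeta,\zeta'\}$ with $\zeta'\ne\zeta^{\pm1}$. For the family $(n)$ we get $(\cP,\cL)=(4,4)$ if $p\equiv1\bmod n$, and $(0,0)$ if $p\equiv-1\bmod n$. For the other residues we get $(0,2)$ if $n=8,12$, and $(0,0)$ if $n=5$.

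In all these cases a fixed point lies on exactly two fixed Lagrangians, so $\St=\cP-\cL+1$. This gives the row $(5)$. For the other four families it gives
\[
\mathbf z=\big((1+x)(1+y),\ 2+x+y,\ xy,\ 1\big),
\]
with $x,y$ as in Table~\ref{values}, and hence $\mathsf B(x,y)$.

\emph{Step 3: the remaining cases for $p=3,5$.} For $c=(5)$ and $p=5$, the reduction is a single Jordan block and $q_\gamma$ has rank $3$. So $\mathbf z=(1,1,0,0)$. Now let $p=3$. For $c=(1,3)$, the reduction is a transvection up to sign, by Table~\ref{masses}, and $\mathbf z=(13,4,0,0)$. For $c=(12)$, the module $\F_3^4\cong\F_3[t]/(t^2+1)^2$ has exactly one non-zero proper submodule. This must be its own orthogonal complement. Since $\det(\gamma-\gamma^{-1})=1$, we get $\mathbf z=(0,1,0,1)$, which gives $\mathsf B(-1,0)$.

Let $c=(3,3)$, with the sign chosen so that $\gamma^2+\gamma+1=0$. Then $\Z^4$ is free of rank $2$ over $\Z[\omega]$. It carries the unimodular hermitian form $\langle x,\gamma y\rangle-\omega\langle x,y\rangle$, whose value at $(x,x)$ is $q_\gamma(x)$. On an eigenline of $\gamma$ in the tangent space, with eigenvalue $e^{i\phi}$, the form $q_\gamma$ is $\sin\phi$ times the definite form of the polarization. So the hermitian form has determinant $1$ if the two eigenvalues on the tangent space are equal, and $-1$ if they differ. Reducing modulo $1-\omega$, we see that $q_\gamma$ has rank $2$ over $\F_3$, with $g=-3$ in the first case and $g=3$ in the second.

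The eigenvalues are equal for half of the diagonal mass, and they differ for the Jacobians. The two cases thus have masses $\frac1{18}$ and $-\frac19$, and the mean of $g$ is $9$. Modulo $3$ we have $(\gamma-1)^2=0$, and the fixed points are the four points of the Lagrangian $\ker(\gamma-1)$. Each of the other $9+3g$ zeros $x$ of $q_\gamma$ lies on just one fixed Lagrangian, the span of $x$ and $\gamma x$, which contains three such zeros. Hence $\cL=4+g$ and $\cF=4+(\cL-1)$. The mean of $\mathbf z$ is $(4,13,0,9)$.

For $c=(3,6)$, the forms $q_\gamma$ and $q_{\gamma^2}$ agree modulo $3$ on one of the planes of Step~1 and are opposite on the other. Since $-1$ is not a square modulo $3$, we have $g(\gamma)=-g(\gamma^2)$. The eigenvalues of $\gamma^2$ on the tangent space are equal for half of the diagonal mass and for the exchanging automorphisms. They differ for the other half and for the Jacobians. Both masses are $\frac1{18}+\frac16$, so $g$ has mean $0$.

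\emph{Step 4: $p=2$.} The action on the six letters gives the classical isomorphism $\Sp(4,\F_2)\cong S_6$. Points correspond to pairs of letters, and Lagrangians to partitions into three pairs. So $\theta,\alpha,\beta,\St$ are the characters of $S_6$ attached to the partitions $(4,2)$, $(5,1)$, $(2,2,2)$, $(3,2,1)$:
\[
\begin{array}{c|rrrrrrrrrrr}
&1^6&2\,1^4&2^21^2&2^3&3\,1^3&3\,2\,1&3^2&4\,1^2&4\,2&5\,1&6\\
\hline
\theta&9&3&1&3&0&0&0&-1&1&-1&0\\
\alpha&5&3&1&-1&2&0&-1&1&-1&0&-1\\
\beta&5&-1&1&3&-1&-1&2&1&-1&0&0\\
\St&16&0&0&0&-2&0&-2&0&0&1&0
\end{array}
\]
Substituting in \eqref{dual} and averaging along the rows of Table~\ref{masses} gives the stated values.
\end{proof}

\subsection{The representation types I, IIa, IIIa+VIa/b, IVa, Va}\label{mainsec}
The character $\chi$ of $\xi$ is constant on each family and is given by \eqref{weyl}. For $j=0$, $\xi$ is the representation of $\mathrm{SO}(5)$ on harmonic polynomials of degree $k-3$. Hence
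\begin{equation}\label{harmonic}
\sum_{k\ge3}\chi(c)\,t^{k-3}=\frac{1+t}{Q_c(t)},\qquad Q_c(t)=\prod_\pm\big(1-2t\cos(\phi\pm\psi)+t^2\big).
\end{equation}
Expanding these series gives Table~\ref{chars}.

\begin{table}[H]
\caption{The character of $\xi$ for $j=0$.}\label{chars}
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c@{\qquad}l@{\qquad}l}
\toprule
c&Q_c&\chi(c)\\
\midrule
(1,1)&\Phi_1^4&\frac16(k-1)(k-2)(2k-3)\\
(1,2)&\Phi_2^4&-\frac12(-1)^k(k-1)(k-2)\\
(1,3)&\Phi_3^2&\frac13[2k-3,\,1-k,\,2-k]_k\\
(1,4)&\Phi_4^2&\frac12[k-2,\,1-k,\,2-k,\,k-1]_k\\
(1,6)&\Phi_6^2&[-1,\,1-k,\,2-k,\,1,\,k-1,\,k-2]_k\\
(3,4)&\Phi_{12}&[-1,0,0,1,1,1,1,0,0,-1,-1,-1]_k\\
(3,6)&\Phi_2^2\Phi_6&[-1,0,0,1,0,0]_k\\
(3,3)&\Phi_1^2\Phi_3&\frac13[2k-3,\,2k-2,\,2k-4]_k\\
(4,4)&\Phi_1^2\Phi_2^2&\frac12[k-2,\,k-1]_k\\
(8)&\Phi_2^2\Phi_4&[-1,0,0,1]_k\\
(12)&\Phi_2^2\Phi_3&[-1,0,0,1,-2,2]_k\\
(5)&\Phi_5&[-1,0,0,1,0]_k\\
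\bottomrule
\end{array}
\]
\end{table}

\begin{theorem}\label{main}
Let $p$ be any prime, let $k\ge3$, and let $j\ge0$ be even. For $\Omega\in\{\ty I,\dots,\ty V\}$,
\begin{equation}\label{formula}
n_\Omega=-\frac14\sum_c m_c\,\chi(c)\,\rho_\Omega(c)+R_\Omega,\qquad
R_\Omega=-\frac{\partial_\Omega}4-\frac{Y_\Omega}2+\delta_{j,0}\Big(\delta_{k,3}F_\Omega-\frac{(-1)^k}2P_\Omega\Big).
\end{equation}
All terms are given by \eqref{weyl}, \eqref{elliptic} and Tables~\ref{small}--\ref{chars}. For $j=0$, the numbers $n_{\ty I},\dots,n_{\ty V}$ are
\[
s_k(p,\ty I),\quad s_k(p,\ty{IIa}),\quad s_k(p,\ty{IIIa+VIa/b}),\quad s_k(p,\ty{IVa}),\quad s_k(p,\ty{Va}),
\]
and their generating series are the rational functions
\[
\sum_{k\ge3}n_\Omega\,t^k=-\frac{t^3(1+t)}4\sum_c\frac{m_c\,\rho_\Omega(c)}{Q_c(t)}+\sum_{k\ge3}R_\Omega\,t^k .
\]
\end{theorem}
\begin{proof}
By \eqref{euler}, $e_c(\mathcal A_2,\xi\otimes\rho_\Omega)=\sum_cm_c\chi(c)\rho_\Omega(c)$. Comparing Propositions~\ref{specprop} and~\ref{bdprop} gives \eqref{formula}, and Lemmas~\ref{masslemma} and~\ref{vallemma} supply the values. For $j=0$, Theorem~\ref{lifts} shows that no lift has a generic component at $p$, which identifies the $n_\Omega$. The series follows from \eqref{harmonic}. It is rational because $R_\Omega$ is a quasi-polynomial in $k$ for $k\ge4$, by \eqref{elliptic}.
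\end{proof}

For $p\ge5$, the longer expressions printed in \cite{RSY} arise on collecting terms in $p$, $u-1$, $v-1$ and $h$. For instance, in the series for IVa only the families $(1,4)$ and $(4,4)$ involve $(p-1)(u-1)$. Its coefficient is
\[
\frac{t^3(1+t)}{48(1+t^2)^2}+\frac{t^3(1+t)}{96(1-t^2)^2}=\frac{t^3(3-2t^2+3t^4)}{96(1-t)(1+t^2)(1-t^4)},
\]
as in \cite[Theorem 3.7]{RSY}.

\section{Plancherel measures and a limit formula}\label{plancherel}
In this section we interpret the leading terms of \eqref{formula}, and we extend the first of them to several primes. For $j=0$, Theorem~\ref{main} gives
\[
n_\Omega=\rho_\Omega(1)\,\frac{\dim\xi}{2880}+b_\Omega\,\frac{7(-1)^k(k-1)(k-2)}{1152}+O(k),
\]
where $b_\Omega$ is the mean of $\rho_\Omega$ over the family $(1,2)$. For odd $p$, the coefficient $b_\Omega$ of \cite[Corollary~3.9]{RSY} is therefore the value of $\rho_\Omega$ at $\mathrm{diag}(1,-1,-1,1)$. For $p=2$, the values in that corollary should be replaced by the exceptional entry of Table~\ref{values}.

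The degree $\rho_\Omega(1)$ is the Plancherel measure of the tempered Iwahori-spherical representations of $\PGSp(4,\Q_p)$ in the group $\Omega$, when the image of $K$ has volume $1$. To see this, apply the Plancherel formula to $\rho_\Omega$, extended by zero outside that image. Its trace on $\pi$ is $\langle\rho_\Omega,r(\pi)\rangle$. By Lemma~\ref{restriction}, this is the indicator function of $\Omega$ on the tempered dual, except at the types VIa and VIb. These form a null set, being finite in number and not square-integrable.

Now let $T$ be a finite set of primes, and choose $\Omega_p\in\{\ty I,\dots,\ty V\}$ for each $p\in T$. Let $s_{k,j}(T,\Omega_T)$ count the cuspidal representations with $\pi_\infty=\Dh$ that are unramified outside $T$ and have an Iwahori-spherical component in the group $\Omega_p$ at each $p\in T$. As before, VI is merged with III, and an $L$-packet $\{\ty{VIa},\ty{VIb}\}$ is counted once. The following limit was obtained in \cite[Theorem~4.5]{RSY} from Shin's density theorem \cite{Shin}.

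\begin{theorem}
For $k\ge3$ and even $j\ge0$,
\[
s_{k,j}(T,\Omega_T)=\frac{\dim\xi}{2880}\prod_{p\in T}\rho_{\Omega_p}(1)+O_T\big((k+j)^2\big).
\]
In particular, $2880\,s_{k,j}(T,\Omega_T)/\dim\xi$ tends to the product of the local Plancherel measures as $k+j\to\infty$.
\end{theorem}
\begin{proof}
Compute $e_{(2)}(\rho)$ for $\rho=\bigotimes_{p\in T}\rho_{\Omega_p}$ in both ways. On the spectral side, a parameter of type $\mathbf{(G)}$ contributes $-4$ if it has the prescribed local types, and $0$ otherwise. There are $O_T((k+j)^2)$ other parameters. Each contributes $O_T(1)$, both to $e_{(2)}(\rho)$ and to $s_{k,j}(T,\Omega_T)$.

On the geometric side, the boundary terms are Euler characteristics of local systems of rank $O_T(k+j)$ on fixed orbifolds. In \eqref{euler}, the elements $\pm1$ give $-\rho(1)\dim\xi/720$. For the other classes, \eqref{weyl} gives $\chi=O(l_1l_2)$. Indeed, use $|\sin l\phi|\le l|\sin\phi|$ if $\cos\phi\ne\cos\psi$, and l'H\^opital's rule otherwise. This proves the estimate. The limit follows because $\dim\xi\ge(k+j-2)^3/6$.
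\end{proof}

\appendix
\section{Numerical examples}
Take $k=16$ and $j=0$. In the order of Table~\ref{chars}, the values of $\chi$ are
\[
1015,\ -105,\ -5,\ 7,\ 15,\ 1,\ 0,\ 10,\ 7,\ -1,\ -2,\ 0 .
\]
For $\Omega=\ty I$, formula \eqref{formula} reads $\frac94-\frac94=0$. For the other types, the sum over $c$ and the term $R_\Omega$ contribute as follows. The totals agree with the tables in \cite[Appendix~A]{RSY}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
p&\ty{IIa}&\ty{IIIa+VIa/b}&\ty{IVa}&\ty{Va}\\
\midrule
2&\frac14+\frac34=1&4-1=3&2+0=2&-\frac12+\frac12=0\\
3&\frac32+\frac12=2&\frac{27}2-\frac52=11&22+0=22&0+1=1\\
5&\frac{15}2-\frac12=7&44-5=39&193+0=193&5+2=7\\
\bottomrule
\end{array}
\]

\end{document}
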